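\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ad}{ad}
\newcommand{\cS}{\mathcal S}
\newcommand{\Zc}{Z^2_{comm}}

\begin{document}

\title{Commutative $2$-cocycles on perfect Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $\ne 2,5$, a perfect Lie algebra has a non-invariant commutative $2$-cocycle if and only if it has a nonzero quotient satisfying the standard identity of degree $5$. In characteristic $5$ this is false, and we give the correct criterion. We describe all commutative $2$-cocycles on simple Lie algebras of characteristic $\ne 2$, and on finitely generated perfect Lie algebras of characteristic zero. Two conjectures in characteristic $3$ follow.
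\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a Lie algebra over a field $K$ of characteristic $p$. A symmetric bilinear form $\varphi$ on $L$ is a \textit{commutative $2$-cocycle} if
\begin{equation}\label{cocycle}
\varphi([x,y],z)+\varphi([y,z],x)+\varphi([z,x],y)=0
\end{equation}
for all $x,y,z\in L$. Such forms govern two-sided Alia algebras \cite{alia}, and the nondegenerate ones give rise to anti-pre-Lie algebras \cite{LB}. They are also used to classify simple transposed Poisson algebras \cite{FO2}.

The basic result about them is due to Dzhumadil'daev and Zusmanovich \cite[Theorem 2.3]{DZ}: for $p\ne 2,3$, a simple Lie algebra has a nonzero commutative $2$-cocycle exactly when it satisfies the standard identity of degree $5$. One half of the proof rests on Razmyslov's theory of simple algebras with this identity \cite{R85}. The other rests on Filippov's work on $\delta$-derivations \cite{F98,F99}, and it breaks down for $p=3$, where every symmetric invariant form is a cocycle.

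We remove both the simplicity hypothesis and the restriction $p\ne3$. Let $s_4(L)$ be the ideal of values of the standard identity.
\begin{quote}
\textit{For $p\ne 2,5$, a perfect Lie algebra $L$ has a non-invariant commutative $2$-cocycle if and only if $s_4(L)\ne L$. For $p=5$, it has one if and only if $L/s_4(L)$ is not $3$-Engel.}
\end{quote}
Consequently, for $p\ne2,3,5$ an arbitrary Lie algebra has a nonzero commutative $2$-cocycle if and only if $s_4(L)\ne L$. The exception $p=5$ is a real one. Characteristic $2$ must be left out, since there every coboundary $\lambda([x,y])$ is symmetric.

If $p\ne3$ and $L$ is finitely generated, the criterion can be deduced from \cite{DZ} by passing to a simple quotient. In general there may be no simple quotient, so we construct cocycles by explicit formulas instead. These formulas also let us say what the cocycles are, and not only when they exist.

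The paper is arranged in six sections. \S 1 collects identities, and \S 2 proves the criterion above. In \S 3 we compute the space of cocycles on every simple Lie algebra. In \S 4 we deduce, for $p=3$, a conjecture of \cite{DZ} on classical Lie algebras and a conjecture of Fern\'andez Ouaridi \cite{FO2} on transposed Poisson algebras. In \S 5 we locate the common kernel of all cocycles on an arbitrary Lie algebra. In \S 6 we show that for $p=0$ all cocycles on a finitely generated perfect Lie algebra come from vector fields on a line.

\section*{Notation and conventions}

We assume $p\ne2$; the value $p=0$ is allowed. Algebras may be infinite-dimensional. We write $L'=[L,L]$, $L''=[L',L']$ and $L^3=[L,L']$.

A \textit{cocycle} always means a commutative $2$-cocycle, and $\Zc(L)$ is the space of cocycles. We freely use vector-valued cocycles, which yield scalar ones by composition with linear functionals. For a symmetric bilinear map $\varphi$, the left side of (\ref{cocycle}) is denoted by $d\varphi(x,y,z)$. If $\varphi$ is \textit{invariant}, that is, $\varphi([w,x],y)+\varphi(x,[w,y])=0$, then $d\varphi(x,y,z)=3\varphi([x,y],z)$. So for $p\ne3$ the invariant cocycles are the \textit{trivial} ones, those with $\varphi(L',L)=0$.

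Let $\cS=\bigoplus_{n\ge0}\cS_n$ be the quotient of the symmetric algebra of $L$ by the ideal generated by all $[x,y]\cdot z+[y,z]\cdot x+[z,x]\cdot y$. Then $\cS_1=L$ and $\cS_2^*=\Zc(L)$, so an identity in $\cS_2$ is an identity for all cocycles. The adjoint action extends to an action $\rho$ of $L$ on $\cS$ by derivations. The \textit{common kernel} of all cocycles is the ideal $R(L)=\{x\in L\mid x\cdot\cS_1=0\}$.

The ideal $s_4(L)$ is spanned by the elements
$$
s_4(x_1,x_2,x_3,x_4,y)=\sum_{\sigma\in S_4}(-1)^\sigma \ad x_{\sigma(1)}\cdots\ad x_{\sigma(4)}(y),
$$
and $L$ satisfies the \textit{standard identity of degree $5$} if $s_4(L)=0$. Put
$$
\Delta(x,y,z)=\sum_{cyc}\ad[x,y]\ad z=\sum_{cyc}\ad z\ad[x,y].
$$
This is the standard polynomial of degree $3$ in $\ad x,\ad y,\ad z$. Let $H$ be the span of these operators, and $A$ the associative algebra generated by $H$, with no unit adjoined. For an operator $f$ on $L$ put $x(f)=[\ad x,f]$. If $f\in H$, then $x(f)\in H$. We call $f$ a \textit{$\frac12$-derivation} if $2f[x,y]=[fx,y]+[x,fy]$. The \textit{centroid} consists of the $f$ with $x(f)=0$ for all $x$. The algebra $L$ is \textit{$3$-Engel} if $(\ad x)^3=0$ for all $x$.

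We often use the following elementary fact.
\begin{itemize}
\item[$(*)$] A multilinear map which is symmetric in one pair of arguments, and skew-symmetric in an overlapping pair, is zero.
\end{itemize}

\section{Identities}

We handle alternating sums by the usual device of an odd element. Let $\Gamma$ be the Grassmann algebra on $\xi_1,\xi_2,\dots$, so that $\Gamma\otimes L$ is a Lie superalgebra and $\Gamma\otimes\cS$ is supercommutative. Given $x_1,\dots,x_k\in L$, put
$$
\theta=\sum_i\xi_ix_i,\qquad \eta=\sum_{i<j}\xi_i\xi_j[x_i,x_j],\qquad a=\ad\theta .
$$
Then $a$ is an odd derivation, $a\theta=2\eta$, $a^2=\ad\eta$ and $a\eta=0$. The coefficients of $a^3$, $a^4y$ and $\varphi(\eta,\theta)$ are the values of $\Delta$, $s_4$ and $d\varphi$, respectively.

The operators $\Delta$ are a main tool in the work of Razmyslov and Filippov \cite{R85,F98,F99}, and we claim no novelty for the first lemma.

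\begin{lemma}\label{delta}
{\rm(i)} $\Delta(u,v,y)z-\Delta(u,v,z)y=2[[u,v],[y,z]]$. Hence $HL=L''$.

{\rm(ii)} $s_4(L)=0$ if and only if $H$ consists of $\frac12$-derivations.
\end{lemma}

\begin{proof}
(i) follows by expanding $\Delta(u,v,y)z=[[u,v],[y,z]]+[[v,y],[u,z]]+[[y,u],[v,z]]$.

(ii) Let $u,v\in L$ and $U=\ad u$. The Leibniz rule gives
\begin{equation}\label{leib}
a^3[u,v]=[a^3u,v]+[a^2u,av]+[au,a^2v]+[u,a^3v].
\end{equation}
Replace $\theta$ by $\theta+\xi u$, where $\xi$ is a new generator. The part of $a^4v$ linear in $\xi$ is
$$
\xi(Ua^3-aUa^2+a^2Ua-a^3U)v=-\xi\,\sigma(u,v),\qquad \sigma(u,v)=[a^3u,v]+2[au,a^2v].
$$
So $s_4(L)=0$ means that $\sigma=0$. By (\ref{leib}),
$$
\sigma(u,v)-\sigma(v,u)=2a^3[u,v]-[a^3u,v]-[u,a^3v].
$$
Thus $H$ consists of $\frac12$-derivations if and only if $s_4(x_1,x_2,x_3,u,v)$ is symmetric in $u,v$. It is skew-symmetric in $x_3,u$, so $(*)$ completes the proof.
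\end{proof}

\begin{lemma}\label{ident}
For any Lie algebra $L$ and $y,z,y_1,\dots,y_n\in L$, the following hold in $\Gamma\otimes\cS$:
\begin{enumerate}
\item[(i)] $\eta\cdot ay=0$;
\item[(ii)] $a^3y\cdot z=y\cdot a^3z=2\,a^2y\cdot az=2\,ay\cdot a^2z$;
\item[(iii)] $\rho(\theta)^3(y_1\cdots y_n)=\binom{n+1}{2}\,a^3y_1\cdot y_2\cdots y_n$;
\item[(iv)] $3\,a^4y\cdot z=0$.
\end{enumerate}
In particular, the operators from $H$ are self-adjoint with respect to every cocycle.
\end{lemma}

\begin{proof}
For homogeneous $v,w\in\Gamma\otimes L$, the cocycle equation gives
\begin{equation}\label{C}
\theta\cdot[v,w]=(-1)^{|v|}v\cdot aw-av\cdot w,\qquad
\eta\cdot[v,w]=v\cdot a^2w-a^2v\cdot w .
\end{equation}
Taking $v=y$ and $w=\theta$, we get $\theta\cdot ay=-\eta\cdot y$ and $\eta\cdot ay=\theta\cdot a^2y$. These extend by linearity to all $y\in\Gamma\otimes L$. Replacing $y$ by $ay$ in the first and comparing with the second, we find $\eta\cdot ay=\theta\cdot a^2y=0$. This proves (i).

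Put $e_{ij}=a^iy\cdot a^jz$. By the above and (\ref{C}),
\begin{align*}
0&=\theta\cdot a^2[y,z]=e_{21}-e_{30}+e_{03}-e_{12},\\
0&=\eta\cdot a[y,z]=e_{12}-e_{30}+e_{03}-e_{21},\\
0&=\theta\cdot a[y,az]+\eta\cdot[y,az]=2(e_{03}-e_{12}-e_{21}).
\end{align*}
This proves (ii).

Expand $\rho(\theta)^3=\rho(\theta)\rho(\eta)$ on $y_1\cdots y_n$. There are $n$ terms with $a^3$ on one factor, and $n(n-1)$ terms with $a$ and $a^2$ on different factors. So (iii) follows from (ii).

Finally, replace $z$ by $az$ in (ii) to get $e_{31}=2e_{22}=2e_{13}$. Interchanging $y$ and $z$ in the same computation gives $-e_{13}=e_{40}=2e_{22}$. Hence $3e_{22}=0$ and $3e_{40}=0$.
\end{proof}

For $p\ne3$ the next statement is contained in the proof of \cite[Lemma 2.1]{DZ}. The case $p=3$ is the new one.

\begin{proposition}\label{kill}
For any Lie algebra $L$, every cocycle is invariant under $s_4(L)$. If $p\ne3$, then $s_4(L)\subseteq R(L)$.
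\end{proposition}

\begin{proof}
For $p\ne3$, Lemma \ref{ident}(iv) gives the second claim, which implies the first.

Let $p=3$, and consider the operators $r=\rho(\theta)$ and $Y=\rho(y)$ on $\Gamma\otimes\cS_2$. By Lemma \ref{ident}(iii), $r^3=0$ for every $\theta$. Replacing $\theta$ by $\theta+\xi y$ gives $r^2Y-rYr+Yr^2=0$. Multiplying on the left by $r^2$, we get $r^2Yr^2=0$. Therefore
$$
\rho(a^4y)=[r^2,[r^2,Y]]=r^4Y-2r^2Yr^2+Yr^4=0. \qedhere
$$
\end{proof}

\section{Perfect Lie algebras}

We use two families of cocycles. The first comes from $\frac12$-derivations.

\begin{lemma}\label{half}
If $f$ is a $\frac12$-derivation of $L$, then $\varphi_f(x,y)=x(f)y$ is an $L$-valued cocycle.
\end{lemma}

\begin{proof}
We have $2\varphi_f(x,y)=[x,fy]+[y,fx]$, so $\varphi_f$ is symmetric. Also $2\,d\varphi_f=\alpha-\beta$, where $\alpha=\sum_{cyc}[[x,y],fz]$ and $\beta=\sum_{cyc}[f[x,y],z]$. Applying $f$ to the Jacobi identity gives $\alpha+\beta=0$. Expanding $f[x,y]$ in $\beta$ and using the Jacobi identity gives $2\beta=-\alpha$. Hence $\alpha=\beta=0$.
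\end{proof}

\begin{lemma}\label{noninv}
Let $L$ be perfect, and let $\varphi:L\times L\to L$ be a symmetric invariant bilinear map such that each $\varphi(x,\cdot)$ is a $\frac12$-derivation. Then $\varphi=0$.
\end{lemma}

\begin{proof}
By assumption,
\begin{equation}\label{hd}
2\varphi(x,[y,z])=[y,\varphi(x,z)]-[z,\varphi(x,y)].
\end{equation}
Apply $\ad w$ to each of the arguments $x,y,z$ in turn, and add the three equalities. By invariance, what remains is
$$
[[w,y],\varphi(x,z)]=[[w,z],\varphi(x,y)].
$$
The left side is thus symmetric in $y,z$ and skew-symmetric in $w,y$, so it vanishes by $(*)$. Hence the values of $\varphi$ are central, and (\ref{hd}) gives $\varphi=0$.
\end{proof}

The second family comes from the operators $q(x,y)=\ad x\ad y+\ad y\ad x$. They satisfy
\begin{equation}\label{q}
dq=2\Delta,\qquad w(q(x,y))=q([w,x],y)+q(x,[w,y]),\qquad \sum_{cyc}q(x,y)z=0 .
\end{equation}

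\begin{lemma}\label{engel}
{\rm(i)} Suppose all $q(x,y)$ lie in the centroid. Then $L$ is $3$-Engel. If moreover $L$ is perfect and $p\ne5$, then $L=0$.

{\rm(ii)} Suppose $p=5$ and $L$ is $3$-Engel. Then $s_4(L)=0$. If moreover $L$ is perfect, then $\Zc(L)=0$.
\end{lemma}

\begin{proof}
Put $X=\ad x$ and $U=\ad u$. In any Lie algebra,
\begin{equation}\label{E}
(X^2U+XUX+UX^2)v=[X^2u,v]+3[Xu,Xv]+3[u,X^2v].
\end{equation}

(i) We have $X^3v=[X^2x,v]=0$. Put $w=X^2[u,v]=[X^2u,v]=[u,X^2v]$. The Leibniz rule gives $2[Xu,Xv]=-w$. Since $q(x,u)x=-X^2u$, we also have $q(x,u)Xv=-w$, so the left side of (\ref{E}) is zero. The right side is $\frac52w$. If $p\ne5$ and $L$ is perfect, it follows that $q=0$. Then $H=0$ by (\ref{q}), and $L=L''=HL=0$.

(ii) Here (\ref{E}) vanishes, being a linearization of $X^3v$. Adding to it the same expression with $u,v$ interchanged gives $[X^2u,v]=[u,X^2v]$. Then (\ref{E}) gives $[Xu,Xv]=2[X^2u,v]$, so $X^2[u,v]=6[X^2u,v]=[X^2u,v]$. Thus all $q(x,y)$ lie in the centroid. By (\ref{q}), $q$ is invariant and $2\Delta(x,y,z)=3q([x,y],z)$. So $H$ lies in the centroid, and $s_4(L)=0$ by Lemma \ref{delta}(ii).

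Now let $L$ be perfect. Then the $q(x,y)$ span $H$. Given a cocycle $\varphi$, put $F(x,y,u,v)=\varphi(q(x,y)u,v)$. This is symmetric in $x,y$, and by Lemma \ref{ident} also in $u,v$. By (\ref{q}), its cyclic sum over the first three arguments is zero. Add the two such cyclic relations with last argument $u$ or $v$, and subtract the two with last argument $x$ or $y$. The result is $F(x,y,u,v)=F(u,v,x,y)$.

As $q$ is invariant, it follows that for each $f\in H$ the form $\varphi^f(u,v)=\varphi(fu,v)$ is invariant. It is also a cocycle: $f$ is self-adjoint and lies in the centroid, so $d\varphi^f(u,v,w)=d\varphi(fu,v,w)=0$. Since $p\ne3$ and $L$ is perfect, $\varphi^f=0$. As $HL=L$, we get $\varphi=0$.
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a perfect Lie algebra.
\begin{enumerate}
\item[(i)] If $p\ne5$, then $L$ has a non-invariant commutative $2$-cocycle if and only if $s_4(L)\ne L$.
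\item[(ii)] If $p=5$, then $L$ has a non-invariant commutative $2$-cocycle if and only if $L/s_4(L)$ is not $3$-Engel.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``only if'' parts follow from Proposition \ref{kill} and Lemma \ref{engel}(ii).

A non-invariant cocycle on a quotient of $L$ lifts to one on $L$. So for the ``if'' parts we may assume that $s_4(L)=0$. Suppose that all cocycles on $L$ are invariant. By Lemma \ref{engel}(i), it suffices to show that all $q(x,y)$ lie in the centroid.

Let $f\in H$. By Lemmas \ref{delta}(ii) and \ref{half}, $\varphi_f$ is a cocycle, hence it is invariant. Each $\varphi_f(x,\cdot)=x(f)$ lies in $H$, so Lemma \ref{noninv} gives $\varphi_f=0$. Thus $H$ lies in the centroid.

For $u\in L$, define an operator-valued symmetric map by $\psi_u(x,y)=u(q(x,y))$. By (\ref{q}), $d\psi_u=2u(\Delta)=0$. So $\psi_u$ is a cocycle, hence it is invariant. By (\ref{q}) again, this means that $u(w(q(x,y)))=0$ for all $u,w\in L$. Therefore $q(x,y)$ commutes with $\ad[u,w]$, and $L$ is perfect.
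\end{proof}

A non-perfect Lie algebra has nonzero trivial cocycles, and has $s_4(L)\ne L$. This gives the following.

\begin{corollary}\label{all}
Let $L$ be any Lie algebra. If $p\ne3,5$, then $\Zc(L)\ne0$ if and only if $s_4(L)\ne L$. If $p=3$, then $\Zc(L)\ne0$ if and only if $s_4(L)\ne L$ or $L$ has a nonzero symmetric invariant form.
\end{corollary}

The two cases of Theorem \ref{main} cannot be merged.

\begin{proposition}\label{five}
Over any field of characteristic $5$ there is a nonzero Lie algebra $L$ with $s_4(L)=0$ and $\Zc(L)=0$.
\end{proposition}

\begin{proof}
There is a nonsolvable $3$-Engel Lie algebra of characteristic $5$ (Bachmuth, Mochizuki and Walkup \cite{BMW}; Razmyslov \cite{R71}). The $3$-Engel identity is equivalent to its full linearization, so such an algebra exists over $K$.

Let $F_n$ be the free $3$-Engel algebra on $2^n$ generators. Map $F_n$ to $F_{n+1}$ by $x_i\mapsto[x_{2i-1},x_{2i}]$. The direct limit $L$ is perfect and $3$-Engel. The generator of $F_0$ goes to the $n$th solvability word in $F_n$, which is nonzero. Hence $L\ne0$, and Lemma \ref{engel}(ii) applies.
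\end{proof}

\section{Simple Lie algebras}

The space of cocycles was computed for $sl(2)$ and the Witt algebra in \cite{alia}, and for the Zassenhaus algebras in \cite[Proposition 2.6]{DZ}. Here is the answer for all simple algebras. The split into cases (ii) and (iii), and the commutative algebra $A$, go back to Razmyslov \cite{R85}, but the proof does not use his results.

\begin{theorem}\label{simple}
Let $L$ be a simple Lie algebra with centroid $C$.
\begin{enumerate}
\item[(i)] If $s_4(L)\ne0$, then $\Zc(L)$ is zero for $p\ne3$, and is the space of symmetric invariant forms for $p=3$.
\item[(ii)] If $L$ has a $C$-basis $e_1,e_2,e_3$, then $\Zc(L)$ is the $K$-dual of the $5$-dimensional $C$-space $S^2_C(L)/Cj$, where $j=\sum_{cyc}[e_1,e_2]e_3$.
\item[(iii)] If $s_4(L)=0$ and $\dim_CL\ne3$, then $A$ is commutative and $\Zc(L)=(L\otimes_AL)^*$.
\end{enumerate}
In cases {\rm(ii)} and {\rm(iii)} there are non-invariant cocycles.
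\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{kill}. The hypothesis of (ii) implies $s_4(L)=0$, so assume this from now on. Recall that $C$ is a field, and note that $H$ is a nonzero $C$-space, as $HL=L$.

Let $I\subseteq H$ be the span of all $x(f)$ with $x\in L$ and $f\in H$. We claim that $I=0$ if and only if $\dim_CL=3$. If $I=0$, then $H=C$. The identity $a^3\theta=0$ reads $\sum\pm\Delta(x_1,x_2,x_3)x_4=0$, so any triple with $\Delta(x_1,x_2,x_3)\ne0$ is a $C$-basis. Conversely, if $e_1,e_2,e_3$ is a $C$-basis, then $x(\Delta(e_1,e_2,e_3))=\operatorname{tr}_C(\ad x)\,\Delta(e_1,e_2,e_3)=0$.

(ii) Here $H=C$, so by Lemma \ref{ident} every cocycle is a functional on $S^2_C(L)$. For such a functional, (\ref{cocycle}) says that it vanishes on $Cj$. Also $j\ne0$, since $q$ takes $j$ to $2\Delta(e_1,e_2,e_3)\ne0$.

(iii) Now $IL$ is a nonzero ideal, so $IL=L$. Call a bilinear form \textit{balanced} if $\varphi(fx,y)=\varphi(x,fy)$ for all $f\in H$. Every cocycle is balanced by Lemma \ref{ident}. Conversely, let $\varphi$ be balanced, and let $f\in H$. Recall from Lemma \ref{half} that $x(f)y=y(f)x$. So the expression
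$$
\varphi(w(f)y,z)=\varphi(y(f)w,z)=\varphi(w,y(f)z)
$$
is symmetric in $y,z$. Hence $\varphi(w(f)y,z)=\varphi(w(f)z,y)=\varphi(z,w(f)y)$. As $IL=L$, the form $\varphi$ is symmetric.

Next, $[y,fx]=f[y,x]+y(f)x$, and $\varphi(y(f)x,z)=\varphi(z(f)x,y)$. It follows that
$$
d\varphi(fx,y,z)=\sum_{cyc}\varphi(f[x,y],z).
$$
Apply this with $w(f)$ in place of $f$. We see that $d\varphi(w(f)x,y,z)$ is skew-symmetric in $x,y$. It is symmetric in $w,x$, so it vanishes by $(*)$. Hence $\varphi$ is a cocycle.

It remains to show that $A$ is commutative. Some $\varphi_f$ is nonzero, so $R(L)=0$. Let $f,g\in H$. Since $\varphi_f$ is balanced, $(gx)(f)=x(f)g$, and so $IH\subseteq I$. Thus for $h\in I$ the operator $hg$ is self-adjoint with respect to every cocycle, while its adjoint is $gh$. As $R(L)=0$, we get $gh=hg\in I$. Then $fgh=ghf=gfh$, and $IL=L$ gives $fg=gf$.

The last assertion follows from Theorem \ref{main} if $p\ne5$. If $p=5$, every nonzero cocycle is non-invariant, and we have exhibited nonzero ones.
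\end{proof}

For example, let $B$ be a unital commutative algebra with a derivation $\partial$ and no proper nonzero $\partial$-stable ideals, and suppose that $L=B\partial$ falls under (iii). Then $H$ consists of multiplications by elements of $B$, and $I$ is a nonzero $\partial$-stable ideal of $B$. Hence $A=B$, and the embedding $B^*\to\Zc(B\partial)$ of \cite[Lemma 2.4]{DZ} is bijective.

The next corollary extends \cite[Corollary 2.5]{DZ} to $p=3$, where the simple Lie algebras have not been classified.

\begin{corollary}\label{fd}
A finite-dimensional simple Lie algebra over an algebraically closed field has a non-invariant commutative $2$-cocycle if and only if it is $sl(2)$ or a Zassenhaus algebra $W_1(n)$.
\end{corollary}

\begin{proof}
These algebras satisfy the standard identity, so they have such cocycles. For the converse, only case (iii) needs attention. Let $\chi\in L^*$ be a common eigenvector of $A$. The form $\chi(x)\chi(y)$ is balanced, so it is a cocycle. By (\ref{cocycle}), $\operatorname{Ker}\chi$ is a subalgebra. Over a perfect field with $p\ne2$, the only finite-dimensional simple Lie algebras with a subalgebra of codimension $1$ are $sl(2)$ and the Zassenhaus algebras \cite{D85,V}.
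\end{proof}

\section{Characteristic $3$}

The following is the assertion of \cite[Conjecture 3.3]{DZ}. We do not consider the separate Conjecture 3.2 of that paper, on the dimension of the space of invariant forms.

\begin{corollary}
Let $p=3$, and let $L$ be the Chevalley algebra of an irreducible root system of rank at least $2$, or any quotient of it. Then the commutative $2$-cocycles on $L$ are exactly the symmetric invariant forms.
\end{corollary}

\begin{proof}
By Proposition \ref{kill}, it suffices to show that all root vectors $e_\beta$ lie in $s_4(L)$, since they generate $L$. Suppose that $\langle\beta,\alpha^\vee\rangle=1$ for a long root $\alpha$. The operator
$$
\Delta(e_\alpha,e_{-\alpha},h_\alpha)=(\ad h_\alpha)^2+2q(e_\alpha,e_{-\alpha})
$$
multiplies $h_\alpha$ by $8$ and $e_\beta$ by $3$. It induces a $\frac12$-derivation of $L/s_4(L)$. Applied to $[h_\alpha,e_\beta]=e_\beta$, this gives $6e_\beta\equiv11e_\beta$, so $e_\beta\in s_4(L)$.

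Such an $\alpha$ exists unless $\beta$ is a long root in type $C_n$, $n\ge2$. In that case $2e_\beta$ is, up to sign, the bracket of two short root vectors.
\end{proof}

A \textit{transposed Poisson algebra} is a Lie algebra with a commutative associative product whose multiplication operators are $\frac12$-derivations. It is \textit{non-trivial} if both operations are nonzero. The simple finite-dimensional ones over an algebraically closed field are classified for $p>3$ in \cite{FO2}. It is conjectured in \S 3.3 of that paper that for $p=3$, too, the underlying Lie algebra is a Zassenhaus algebra.

\begin{corollary}
The Lie algebra $L$ of a simple non-trivial transposed Poisson algebra satisfies the standard identity of degree $5$. If $L$ is finite-dimensional, $K$ is algebraically closed and $p=3$, then $L\simeq W_1(n)$ for some $n\ge1$.
\end{corollary}

\begin{proof}
The Lie algebra $L$ is simple by \cite[Theorem 11]{FO1}. Summing $2x[y,z]=[xy,z]+[y,xz]$ cyclically shows that the associative product is an $L$-valued cocycle. It is not invariant, by Lemma \ref{noninv}. Now apply Theorem \ref{simple} and Corollary \ref{fd}, noting that $sl(2)\simeq W_1(1)$ for $p=3$.
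\end{proof}

\section{The common kernel}

We now show that the inclusion $s_4(L)\subseteq R(L)$ is close to an equality. For $F\in\cS_m$ and $c,y,z\in L$ we have
\begin{gather}
z\rho(y)F-y\rho(z)F=m[y,z]F,\label{R1}\\
\rho(y)(zF)-\rho(z)(yF)=(m+2)[y,z]F,\label{R2}\\
z\rho([c,y])F-y\rho([c,z])F+[y,z]\rho(c)F=m[c,[y,z]]F.\label{R3}
\end{gather}
Indeed, both sides of (\ref{R1}) and of (\ref{R3}) are derivations in $F$, so it suffices to take $F=w\in L$. Then (\ref{R1}) is the cocycle equation, and (\ref{R2}) follows from (\ref{R1}). After two applications of (\ref{R1}), equality (\ref{R3}) becomes
$$
[c,y]\cdot[z,w]+[c,z]\cdot[w,y]+[c,w]\cdot[y,z]=0,
$$
which is Lemma \ref{ident}(i).

In the next two lemmas we assume that $s_4(L)=0$, that $n\ge1$, and that \textit{either $p=0$, or $n=1$ and $p\ne5$}. Let $\Delta(u,v,y)$ act on $\cS_n$ as $\binom{n+1}{2}^{-1}\sum_{cyc}\rho([u,v])\rho(y)$. By Lemma \ref{ident}, it acts on a product through any one of its factors.

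\begin{lemma}\label{lower}
Fix $u,v\in L$, put $c=[u,v]$, and define operators on $\cS_n$ by
$$
Q(y)=\rho(c)\rho(y)+(n+1)\rho([c,y])-\tfrac12(n+1)^2\Delta(u,v,y).
$$
Then $yG\mapsto Q(y)G$ is a well-defined linear map $\cS_{n+1}\to\cS_n$.
\end{lemma}

\begin{proof}
Let $F\in\cS_{n-1}$, and consider $Q(y)(zF)-Q(z)(yF)$. By (\ref{R2}), the first term of $Q$ contributes
$$
(n+1)\big([c,[y,z]]F+[y,z]\rho(c)F\big).
$$
The second contributes
$$
(n+1)\big([c,[y,z]]F+z\rho([c,y])F-y\rho([c,z])F\big).
$$
By (\ref{R3}), these add up to $(n+1)^2[c,[y,z]]F$. By Lemma \ref{delta}(i), the third term cancels this sum. Hence $Q(y_0)(y_1\cdots y_n)$ is symmetric in $y_0,\dots,y_n$.

If $n\ge2$, this symmetric map kills the defining relations of $\cS$, since they can be placed in the arguments $y_1,y_2$. If $n=1$, we must check that $Q(\theta)\eta=0$. We have $[c,[\theta,\eta]]=0$ and $[[c,\theta],\eta]=a^3c$. Also, by (\ref{leib}),
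$$
\Delta(u,v,\theta)\eta=-[a^2u,av]-[au,a^2v]=[a^3u,v]+[u,a^3v]-a^3c .
$$
So $Q(\theta)\eta=2(2a^3[u,v]-[a^3u,v]-[u,a^3v])$, which is zero by Lemma \ref{delta}(ii).
\end{proof}

Put $N_n=\{G\in\cS_n\mid \cS_1G=0\}$. This is an $L$-submodule, and $N_1=R(L)$.

\begin{lemma}\label{torsion}
$\rho(L')\rho(L')N_n=0$. In particular, if $L$ is perfect, it acts trivially on $N_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lower}, all the operators $Q(y)$ vanish on $N_n$. Their cyclic sum over $u,v,y$ equals $-\frac12(n+1)(2n+3)\Delta(u,v,y)$. So $H$ kills $N_n$, and on $N_n$ we have
$$
\rho(c)\rho(y)=-(n+1)\rho([c,y])\qquad(c\in L',\ y\in L).
$$
For $y\in L'$, interchange $c$ and $y$ and subtract. This gives $(2n+3)\rho([c,y])=0$. Hence $\rho([c,y])$ and $\rho(c)\rho(y)$ both vanish on $N_n$.
\end{proof}

\begin{theorem}\label{kernel}
Let $p\ne3,5$. For any Lie algebra $L$,
$$
[L',[L',R(L)]]\subseteq s_4(L)\subseteq R(L).
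$$
If $L$ is perfect, then $R(L)/s_4(L)$ is the center of $L/s_4(L)$.
\end{theorem}

\begin{proof}
By Proposition \ref{kill} we may assume that $s_4(L)=0$, and then Lemma \ref{torsion} applies with $n=1$. Conversely, by (\ref{cocycle}) a central element is orthogonal to $L'$ with respect to every cocycle.
\end{proof}

For non-perfect algebras, the following says more than Corollary \ref{all}.

\begin{corollary}
Let $p\ne3,5$. All commutative $2$-cocycles on a Lie algebra $L$ are trivial if and only if $s_4(L)=L^3$ and the map
$$
\wedge^3(L/L')\to(L'/L^3)\otimes(L/L'),\qquad x\wedge y\wedge z\mapsto\sum_{cyc}[x,y]\otimes z,
$$
is surjective.
\end{corollary}

\begin{proof}
We may assume that $s_4(L)=0$. Suppose all cocycles are trivial, that is, $L'\subseteq R(L)$. On $L/L''$ define a symmetric map by $\varphi(x,m)=[x,m]$ for $m\in L'/L''$, and by zero on pairs from a complement of $L'/L''$. It is a cocycle by the Jacobi identity. Since it is trivial, $L^3=L''$. Then
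$$
L^3=L''\subseteq[L,L^3]=[L,L'']\subseteq[L',L^3].
$$
Hence $L^3\subseteq[L',[L',L^3]]=0$ by Theorem \ref{kernel}.

Now let $L^3=0$. Equation (\ref{cocycle}) then says that $\varphi(L',L')=0$, and that the induced functional on $L'\otimes(L/L')$ kills the image of the displayed map. The claim follows.
\end{proof}

\section{Characteristic zero}

A commutative algebra $B$ with a derivation $\partial$ is a Lie algebra under the Wronskian bracket $[b,c]=b\partial c-c\partial b$. As observed in \cite[Lemma 2.4]{DZ}, the product of $B$ is a cocycle for this bracket.

A Lie algebra with $s_4(L)=0$ is known to embed in such a $B$ if it is simple \cite{R85}, or if it is semiprime and $p=0$ \cite{PR}. The same holds if it is perfect and finite-dimensional over an algebraically closed field with $p=0$, since it is then a current algebra over $sl(2)$ \cite{ZS}. In general no embedding exists \cite{DMS}.

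\begin{theorem}\label{wr}
Let $p=0$ and let $L$ be perfect. There are a commutative algebra $B$ with a derivation and a Lie homomorphism $\iota:L\to B$ with kernel $R(L)$. If $L$ is finitely generated, they can be chosen so that the commutative $2$-cocycles on $L$ are exactly the forms
$$
(x,y)\mapsto\chi(\iota(x)\iota(y)),\qquad\chi\in B^*.
$$
\end{theorem}

\begin{proof}
Passing to $L/R(L)$, we may assume that $R(L)=0$. Then $s_4(L)=0$.

\textit{Step 1. If $G\in\cS_n$, $n\ge1$, and $\cS_kG=0$ for some $k\ge1$, then $G\in N_n$.} Let $k=2$. Then $zG\in N_{n+1}$ for all $z\in L$, so $\rho(y)(zG)=0$ by Lemma \ref{torsion}. By (\ref{R2}), $[y,z]G=0$, and so $G\in N_n$. For $k>2$, apply this to the elements of $\cS_{k-2}G$ to get $\cS_{k-1}G=0$, and use induction.

\textit{Step 2. The homomorphism.} Let $(u_i)$ be a basis of $L$. Let $\widehat\cS$ be the ring of formal power series over $\cS$ in variables $t_i$, with arbitrary infinite sums of distinct monomials allowed. Put $u=\sum t_iu_i$ and $\partial=\sum t_i\rho(u_i)$. Then $\partial$ is a derivation of $\widehat\cS$, and $\partial u=0$. Define $B=\widehat\cS[u^{-1}]$ and $\iota(x)=x/u$. By (\ref{cocycle}), $x\,\partial y-y\,\partial x=[x,y]\,u$, so $\iota$ is a Lie homomorphism.

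An element $G\in\cS_n$ vanishes in $B$ if and only if $u^kG=0$ for some $k$. As $p=0$, this means $\cS_kG=0$. By Step 1, the kernel of $\cS_n\to B$ is $N_n$. Since $N_1=0$, the map $\iota$ is injective.

\textit{Step 3. If $L$ is finitely generated, then $N_2=0$.} Let $f,g\in H$. They act on $\cS_2$ through either factor, so
$$
fgx\cdot y=f(g(x\cdot y))=fx\cdot gy=g(f(x\cdot y))=gfx\cdot y .
$$
As $R(L)=0$, the algebra $A$ is commutative.

Let $V$ be a finite-dimensional subspace generating $L$, and put $M=(K+A)(V+[V,V])$. By Lemma \ref{delta}(i),
$$
[V,[V,V]]\subseteq[L',[V,V]]\subseteq HV .
$$
Also $x(A)\subseteq A$ for all $x\in L$. So $M$ contains $V$ and is stable under $\ad V$, whence $M=L$. Thus $L$ is a finitely generated module over $K+A$, and $AL=L''=L$. By Nakayama's lemma, some element of $A$ acts as the identity on $L$, and hence on $\cS_2$. But $A$ kills $N_2$ by Lemma \ref{torsion}. So $N_2=0$.

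It follows that $x\cdot y\mapsto\iota(x)\iota(y)$ embeds $\cS_2$ in $B$. Every functional on $\cS_2$ therefore extends to $B$.
\end{proof}

Together with Theorem \ref{kernel}, this shows that in characteristic zero \textit{a perfect Lie algebra satisfying the standard identity of degree $5$ embeds, modulo its center, in a Lie algebra with the Wronskian bracket}. We do not know whether finite generation is needed for the second claim of Theorem \ref{wr}.

The hypothesis $p=0$ is needed for both claims. Let $p\ge7$, let $\mathfrak g=sl(2)\subset W_1(1)$, and write $V(k)$ for the irreducible restricted $\mathfrak g$-module of highest weight $k$. Then $V=W_1(1)/\mathfrak g\simeq V(p-4)$. The semidirect sum $L=\mathfrak g\ltimes V$, with $V$ abelian, is the graded algebra associated with the filtration $\mathfrak g\subset W_1(1)$. So $s_4(L)=0$. As $L$ is perfect and centerless, $R(L)=0$ by Theorem \ref{kernel}. We show that every homomorphism $\iota$ from $L$ to a Wronskian algebra $B$ kills $V$.

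Let $M_n\subseteq\cS_n$ be the span of the products of one element of $V$ and $n-1$ elements of $\mathfrak g$. The Casimir element acts on $V(k)$ as $k(k+2)$, hence on $L$ as $8$. By Lemma \ref{ident}(iii) it acts on $M_n$ as $4n(n+1)$. Now $M_n$ is a quotient of $\mathfrak g\otimes M_{n-1}$. By the Clebsch--Gordan rule and induction, $M_n$ is a quotient of $V(p-2n-2)$ for $n<(p-1)/2$, and $M_n=0$ for $n=(p-1)/2$.

Let $J$ be the ideal of $B$ generated by $\iota(\mathfrak g)$. It is $\partial$-stable, because $\partial[b,c]=b\partial^2c-c\partial^2b$ and $\mathfrak g$ is perfect. By the above, a power of $J$ kills $\iota(V)$. That power then also kills the $\partial$-stable ideal $J_1$ generated by $\iota(V)$. But $V=[\mathfrak g,V]$ gives $J_1=JJ_1$. Hence $J_1=0$.

\begin{thebibliography}{BMW}

\bibitem[BMW]{BMW} S. Bachmuth, H.Y. Mochizuki, D. Walkup, \emph{A nonsolvable group of exponent $5$}, Bull. Amer. Math. Soc. \textbf{76} (1970), 638--640.

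\bibitem[DMS]{DMS} V. Dotsenko, F. Mashurov, B. Sartayev, \emph{Invariant operations on vector fields on the line are Lie polynomials}, arXiv:2611.11900.

\bibitem[D1]{D85} A.S. Dzhumadil'daev, \emph{Simple Lie algebras with a subalgebra of codimension one}, Russian Math. Surveys \textbf{40} (1985), no.~1, 215--216.

\bibitem[D2]{alia} A.S. Dzhumadil'daev, \emph{Algebras with skew-symmetric identity of degree $3$}, J. Math. Sci. \textbf{161} (2009), 11--30.

\bibitem[DZ]{DZ} A. Dzhumadil'daev, P. Zusmanovich, \emph{Commutative $2$-cocycles on Lie algebras}, J. Algebra \textbf{324} (2010), 732--748; arXiv:0907.4780.

\bibitem[FO1]{FO1} A. Fern\'andez Ouaridi, \emph{On the simple transposed Poisson algebras and Jordan superalgebras}, J. Algebra \textbf{641} (2024), 173--198.

\bibitem[FO2]{FO2} A. Fern\'andez Ouaridi, \emph{On simple transposed Poisson algebras}, arXiv:2604.26115.

\bibitem[F1]{F98} V.T. Filippov, \emph{On $\delta$-derivations of Lie algebras}, Siberian Math. J. \textbf{39} (1998), 1218--1230.

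\bibitem[F2]{F99} V.T. Filippov, \emph{$\delta$-derivations of prime Lie algebras}, Siberian Math. J. \textbf{40} (1999), 174--184.

\bibitem[LB]{LB} G. Liu, C. Bai, \emph{Anti-pre-Lie algebras, Novikov algebras and commutative $2$-cocycles on Lie algebras}, arXiv:2207.06200.

\bibitem[PR]{PR} G.A. Pogudin, Yu.P. Razmyslov, \emph{Prime Lie algebras satisfying the standard Lie identity of degree $5$}, J. Algebra \textbf{468} (2016); arXiv:1507.06675.

\bibitem[R1]{R71} Yu.P. Razmyslov, \emph{On Lie algebras satisfying the Engel condition}, Algebra and Logic \textbf{10} (1971), 21--29.

\bibitem[R2]{R85} Yu.P. Razmyslov, \emph{Simple Lie algebras satisfying the standard Lie identity of degree $5$}, Math. USSR Izv. \textbf{26} (1986), 553--590.

\bibitem[V]{V} V.R. Varea, \emph{Existence of ad-nilpotent elements and simple Lie algebras with subalgebras of codimension one}, Proc. Amer. Math. Soc. \textbf{104} (1988), 363--368.

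\bibitem[ZS]{ZS} K.A. Zubrilin, A.Yu. Stepanov, \emph{On perfect finite-dimensional Lie algebras, satisfying standard Lie identity of degree $5$}, Fundam. Prikl. Mat. \textbf{2} (1996), no.~1, 125--131.

\end{thebibliography}

\end{document}
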